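\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\HH{\mathbb{H}^2}
\newcommand\W{\mathcal{W}}
\newcommand\MF{\mathcal{MF}}
\DeclareMathOperator{\ends}{ends}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\begin{center}
{\large A short proof that Dynnikov and train track transition matrices are isospectral}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Yurtta\c{s} proved that, under a condition on prongs, the Dynnikov matrices and the train track transition matrix of a pseudo-Anosov braid have the same spectrum apart from some eigenvalues $1$. We give a short proof. It also shows that under this condition there is only one Dynnikov matrix, whatever the parities of the singularities.
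\end{abstract}

\section{Introduction and statement of results}

A pseudo-Anosov braid $\beta\in B_n$ multiplies its unstable measured foliation $\mu^u$ by its dilatation $\lambda>1$. There are two common ways of obtaining $\lambda$ as an eigenvalue of an integer matrix. One can find an invariant train track and take its \emph{transition matrix} \cite{BH}. Alternatively, one can write the piecewise linear action of $\beta$ on measured foliations in Dynnikov coordinates and take a linear piece at $\mu^u$, called a \emph{Dynnikov matrix} \cite{HY}.

Yurtta\c{s} \cite{Y} compared the full spectra of these matrices. Her proof tiles a neighbourhood of $\mu^u$ by train track charts and analyses the change to Dynnikov coordinates on each tile. Our aim is to give a simpler proof. We first show, by an induction which involves no train tracks, that under her hypothesis $\beta$ is \emph{linear} near $\mu^u$. A linear map is determined by its restriction to any open set, so one chart is then enough to find the spectrum.

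\subsection{Dynnikov coordinates and Dynnikov matrices}

Take a disk with $n\ge3$ punctures $q_1,\dots,q_n$ along its horizontal diameter, and collapse its boundary to a further puncture $\infty$. Call the resulting surface $S$, and let $\MF_n$ be its space of measured foliations. For $1\le i\le n-2$, let $\alpha_{2i-1}$ and $\alpha_{2i}$ be the two vertical arcs from $q_{i+1}$ to $\infty$. For $1\le i\le n-1$, let $\gamma_i$ be the vertical arc from $\infty$ to $\infty$ passing between $q_i$ and $q_{i+1}$. Write $\mu(\gamma)$ for the infimum of the $\mu$-measures of arcs homotopic to $\gamma$. The \emph{Dynnikov coordinates}
\[
a_i=\tfrac12\big(\mu(\alpha_{2i})-\mu(\alpha_{2i-1})\big),\qquad
b_i=\tfrac12\big(\mu(\gamma_i)-\mu(\gamma_{i+1})\big)\qquad(1\le i\le n-2)
\]
define a homeomorphism $\rho:\MF_n\to\R^{2n-4}\setminus\{0\}$, and $\rho\beta\rho^{-1}$ is piecewise linear \cite{D,HY}. The closed linear pieces containing $\rho(\mu^u)$ are the \emph{Dynnikov regions} of $\beta$, and their matrices are its \emph{Dynnikov matrices}.

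\subsection{Main results}

Every puncture, including $\infty$, counts as a singularity of $\mu^u$. The hypothesis of \cite{Y} is the following.
\begin{itemize}
\item[$(*)$] Each singularity of $\mu^u$ is unpunctured and $3$-pronged, or is punctured and $1$-pronged, or has all of its prongs fixed by $\beta$.
\end{itemize}
We write $\chi_M$ for the characteristic polynomial of $M$. Regular train tracks are recalled in Section~\ref{tracks}.

\begin{thm}\label{main}
Let $\beta\in B_n$ be a pseudo-Anosov braid satisfying $(*)$. Let $T$ be the $m\times m$ transition matrix on the main branches of a regular invariant train track $\tau$. Then
\begin{itemize}
\item[\rm(i)] $\rho\beta\rho^{-1}$ is linear near $\rho(\mu^u)$, so that $\beta$ has a unique Dynnikov matrix $D$;
\item[\rm(ii)] $\chi_D(t)=(t-1)^{2n-4-m}\,\chi_T(t)$.
\end{itemize}
\end{thm}

This contains the three main theorems of \cite{Y}. Part (ii) gives Theorem~1.8 there. If all singularities are of the first two types in $(*)$, then $m=2n-4$ and we obtain Theorem~1.5. Theorem~1.9 is part (i) under the additional assumption that every singularity has an odd number of prongs.

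The version for general train tracks \cite[Corollaries 2.15 and 2.26]{Y} also has a direct proof.

\begin{corollary}\label{any}
Let $\beta$ and $D$ be as in Theorem~\ref{main}. Then the transition matrix of any invariant train track of $\beta$ is isospectral to $D$ up to roots of unity and zeros.
\end{corollary}

Section~\ref{proofs} contains the proofs. Section~\ref{compare} compares them with earlier work and records the origins of their ingredients.

\section{Proof of Theorem \ref{main} and Corollary \ref{any}}\label{proofs}

Give $S$ a complete hyperbolic metric of finite area, and identify $\MF_n$ with the space of compactly supported measured geodesic laminations \cite{CB,PH,Th}. Let $\Lambda$ be the support of $\mu^u$. Each $p$-pronged singularity corresponds to a component of $S-\Lambda$ which is an ideal $p$-gon, once punctured if the singularity is a puncture. The prongs correspond to its spikes.

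Add to the arcs $\alpha_i$ and $\gamma_i$ the horizontal arcs from $q_1$ and from $q_n$ to $\infty$. This gives an ideal triangulation $\Delta$ of $S$, which we take to be geodesic.

\subsection{Linearity near the unstable foliation}

We work in the universal cover $\HH$. The lifts of the punctures to $\partial\HH$ are called \emph{vertices}, the lifts of the arcs of $\Delta$ are called \emph{edges}, and the components of $\HH-\tilde\Lambda$ are called \emph{gaps}. No leaf of a compactly supported lamination ends at a vertex.

The geodesic $xy$ joining two vertices crosses finitely many edges. Let $[xy](\mu)$ be the measure of the set of lifted leaves of $\mu$ which separate $x$ from $y$. This is a continuous function of $\mu$, and it equals $\mu(\gamma)$ if $xy$ is a lift of $\gamma$.

\begin{lem}\label{exchange}
Let $x,z,y,w$ be distinct vertices, occurring in this order around $\partial\HH$. If some leaf of $\tilde\Lambda$ separates $\{x,z\}$ from $\{y,w\}$, then near $\mu^u$
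\begin{equation}\label{ptolemy}
[xy]=[xw]+[zy]-[zw].
\end{equation}
\end{lem}

\begin{proof}
Let $m_1(\mu)$ be the measure of the leaves separating $\{x,z\}$ from $\{y,w\}$, and $m_2(\mu)$ that of the leaves separating $\{x,w\}$ from $\{z,y\}$. Counting the contribution of each leaf gives
\[
2m_1=[xy]+[zw]-[xz]-[yw],\qquad 2m_2=[xy]+[zw]-[xw]-[zy].
\]
Leaves of the two kinds would cross, so $m_1m_2=0$. By hypothesis $m_1>0$ at $\mu^u$, and hence near $\mu^u$. Therefore $m_2=0$ near $\mu^u$.
\end{proof}

\begin{mydef}
The \emph{exits} of a gap $Q$ are the open intervals of $\partial\HH$ cut off by its sides and, if $Q$ covers a punctured polygon, the one vertex in its closure. Thus every vertex lies in exactly one exit of $Q$.

Two geodesics joining vertices are \emph{linked at $Q$} if they cross and their four ends lie in four different exits of $Q$. This depends only on the exits containing the ends. A geodesic joining vertices is \emph{good} if it is not linked with any edge at any gap.
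\end{mydef}

Edges are good, since they do not cross each other. Write $\ends(\gamma)$ for the formal sum of the two punctures at the ends of an arc $\gamma$, and use the same notation for its lifts.

\begin{lem}\label{linear}
If $xy$ is good, then there are integers $c_e$ such that
\[
[xy](\mu)=\sum_{e\in\Delta}c_e\,\mu(e)\quad\text{near }\mu^u,
\qquad\text{and}\qquad
\ends(xy)=\sum_{e\in\Delta}c_e\ends(e).
\]
\end{lem}

\begin{proof}
We use induction on the number of edges crossed by $xy$. If there are none, then $xy$ is an edge. Otherwise let $xy$ cross an edge $zw$ at a point $o$.

\emph{Some leaf $\ell$ of $\tilde\Lambda$ crosses both $xy$ and $zw$.} If $o\in\tilde\Lambda$, take the leaf through $o$. If $o$ lies in a gap $Q$, then $x$ and $y$ lie in different exits of $Q$, and so do $z$ and $w$. Since $xy$ is good, one of $x,y$ shares an exit with one of $z,w$, and we take the side of $Q$ which cuts off that exit.

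Interchanging $z$ and $w$ if necessary, we may assume that $\ell$ separates $\{x,z\}$ from $\{y,w\}$. So \eqref{ptolemy} holds, and clearly $\ends(xy)=\ends(xw)+\ends(zy)-\ends(zw)$. It remains to check that the inductive hypothesis applies to $xw$, the argument for $zy$ being symmetric.

\emph{The geodesic $xw$ is good.} If a gap lies on the same side of $\ell$ as $x$ and $z$, then $y$ and $w$ lie in the same exit, so $xw$ has the same exits there as $xy$. If it lies on the other side, then $xw$ has the same exits there as $zw$. Both $xy$ and $zw$ are good.

\emph{It crosses fewer edges than $xy$.} An edge which crosses $xw$ cannot cross $zw$, so it crosses $xz$ or ends at $z$. In either case it crosses $xy$. The edge $zw$ crosses $xy$ but not $xw$.
\end{proof}

\begin{lem}\label{good}
If $\beta$ satisfies $(*)$ and $e\in\Delta$, then every lift $\gamma$ of the geodesic arc $\beta^{-1}(e)$ is good.
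\end{lem}

\begin{proof}
Suppose that $\gamma$ is linked with an edge $\gamma'$ at a gap $Q$. Then $Q$ has at least four exits, so it is not a triangle.

Suppose that $Q$ covers a punctured monogon. Its sides form a sequence $(s_j)_{j\in\Z}$, and some deck transformation sends each $s_j$ to $s_{j+1}$. At least one of $\gamma,\gamma'$ does not end at the vertex of $Q$. It crosses sides $s_j$ and $s_k$, and linking forces $k\ge j+2$. It therefore crosses its own translate through $s_{j+1}$ and $s_{k+1}$, which is impossible for a lift of a simple arc.

In every other case $\beta$ fixes each side of the polygon covered by $Q$, so some lift $\tilde\beta$ preserves every exit of $Q$. Then the edge $\tilde\beta(\gamma)$ has the same exits as $\gamma$. It therefore crosses the edge $\gamma'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Each Dynnikov coordinate of $\beta\mu$ has the form $\frac12\big(\mu(\beta^{-1}e')-\mu(\beta^{-1}e'')\big)$, where $e',e''\in\Delta$ have the same ends. By Lemmas \ref{linear} and \ref{good} it is equal near $\mu^u$ to $\frac12\sum c_e\,\mu(e)$, where $\sum c_e\ends(e)=0$.

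Read this last equation one puncture at a time. At $q_1$ and $q_n$ it says that the two horizontal arcs have coefficient zero. At $q_{j+1}$, for $1\le j\le n-2$, it says that $\alpha_{2j-1}$ and $\alpha_{2j}$ have opposite coefficients. At $\infty$ it then says that the coefficients of the $\gamma_j$ sum to zero. Hence $\sum c_e\,\mu(e)$ is a linear combination of the $a_j$ and $b_j$.
\end{proof}

\subsection{Train track coordinates and transition matrices}\label{tracks}

The complementary components of a train track $\sigma$ are unpunctured polygons with at least three cusps and once punctured polygons with at least one cusp. Let $N(\sigma)$ be a neighbourhood of $\sigma$ fibred by ties. Let $\W(\sigma)$ be the space of real branch weights satisfying the switch conditions, and $\W^+(\sigma)$ its non-negative cone. We write $\sigma<\sigma'$ if $\sigma'$ carries $\sigma$. The following facts are standard \cite{Mo,PH}.
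\begin{itemize}
\item[(T1)] Weights determine laminations through a continuous homogeneous injection $\phi_\sigma:\W^+(\sigma)\to\MF_n\cup\{0\}$. If $\sigma<\sigma'$ with incidence matrix $G$, then $\phi_{\sigma'}\circ G=\phi_\sigma$.
\item[(T2)] For train tracks on the punctured sphere $S$ the switch conditions are independent. If $\sigma$ is \emph{complete}, that is, all its polygons are trigons or punctured monogons, then $\dim\W(\sigma)=2n-4$.
\item[(T3)] Train paths lift to embedded paths in $\HH$, and a bi-infinite one is determined by its ends. A closed train path is neither trivial nor peripheral.
\end{itemize}

A track $\sigma$ is \emph{snug} if $\mu^u=\phi_\sigma(v_\sigma)$ with $v_\sigma$ strictly positive, and its polygons and their cusps correspond bijectively to the components of $S-\Lambda$ and their spikes. A track $\tau$ is \emph{invariant} if $\beta(\tau)<\tau$. There is then a map $g:\tau\to\tau$ sending switches to switches and branches to train paths, and we let $M$ be its incidence matrix.

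The \emph{regular} tracks of \cite{BH,Y} are snug and invariant, and have the following form. The sides of the interior polygons (those not containing $\infty$) are single branches, called \emph{infinitesimal}, and $g$ permutes them. The other branches are called \emph{main}. Each switch is a cusp of an interior polygon, with two infinitesimal half-branches on one side and only main half-branches on the other. Thus
\[
M=\begin{pmatrix}T&0\\ *&P\end{pmatrix},
\]
where $P$ is a permutation matrix.

\begin{lem}\label{switch}
Let $\tau$ be regular, and let $A$ be the restriction of $M$ to $\W(\tau)$. Then $\chi_A=\chi_T$.
\end{lem}

\begin{proof}
For arbitrary branch weights $w$, let $\partial w$ assign to each switch the weight on its main side minus the weight on its infinitesimal side. Then $\ker\partial=\W(\tau)$, and $\partial$ is onto by (T2). A train path contributes to $\partial$ only at its two ends, and $g$ takes main sides to main sides. Hence $\partial M=\Pi\partial$, where $\Pi$ is the matrix of the action of $g$ on switches. It follows that
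\begin{equation}\label{factor}
\chi_A\,\chi_\Pi=\chi_M=\chi_T\,\chi_P.
\end{equation}
Match each switch with the infinitesimal branch which leaves it anticlockwise around its polygon. This bijection commutes with $g$, so $\chi_\Pi=\chi_P$.
\end{proof}

\begin{remark}
The condition on the switches of a regular track is implicit in \cite{Y}; see Lemma~2.7 there. Some such convention is needed, because subdividing a main branch changes the size of $T$. We use it only in Lemma~\ref{switch}. If other switches are allowed, then \eqref{factor} still holds with signs in $\Pi$, and gives their exact contribution.
\end{remark}

\subsection{The spectrum of the Dynnikov matrix}

Make $\tau$ into a complete track $\hat\tau$ by adding branches from cusp to cusp, called \emph{diagonals}. An unpunctured $p$-gon needs $p-3$ of them, and a punctured $p$-gon needs $p-1$. Fix one way of doing this, and let $r$ be the number of diagonals.

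Since cusps correspond to spikes of $\Lambda$, the same diagonals can be added to any snug track $\sigma$, giving a track $\hat\sigma$. Let $\delta:\W(\hat\sigma)\to\R^r$ record their weights. Its kernel is $\W(\sigma)$, so it is onto by (T2). Near $v_\sigma$ the cone $\W^+(\hat\sigma)$ is defined by $\delta\ge0$. In particular it has interior points arbitrarily close to $v_\sigma$.

\begin{lem}\label{diagonal}
If $\sigma<\tau$ is snug, then $\hat\sigma<\hat\tau$, and the incidence map $G:\W(\hat\sigma)\to\W(\hat\tau)$ is an isomorphism with $\delta G=\delta$. It takes neighbourhoods of $v_\sigma$ in $\W^+(\hat\sigma)$ to neighbourhoods of $v_\tau$ in $\W^+(\hat\tau)$.
\end{lem}

\begin{proof}
Arrange that $\Lambda\subset N(\sigma)\subset N(\tau)$. Both tracks are snug, so each polygon of $\sigma$ consists of one polygon of $\tau$, collars of its sides, and a strip in $N(\tau)$ prolonging each cusp. Draw each diagonal of $\hat\sigma$ along a strip, then along the corresponding diagonal of $\hat\tau$, and then along a strip again. This shows that $\hat\sigma<\hat\tau$ and $\delta G=\delta$.

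By (T1), $Gv_\sigma=v_\tau$ and $G$ is injective on an open set, so $G$ is an isomorphism. The last statement holds because both cones are locally defined by $\delta\ge0$.
\end{proof}

\begin{lem}\label{thin}
Given finitely many tracks carrying $\mu^u$, there is a snug track $\sigma$, carried by all of them, such that $\rho\circ\phi_{\hat\sigma}$ is linear on $\W^+(\hat\sigma)$.
\end{lem}

\begin{proof}
We use Thurston's construction of a track from a lamination \cite[\S8.9]{Th}. For small $\varepsilon$, the $\varepsilon$-neighbourhood of $\Lambda$ can be fibred by short ties transverse to $\Lambda$, in such a way that it meets $\Delta$ in ties. Collapsing the ties gives a snug track $\sigma$, which can be drawn nearly tangent to $\Lambda$. Each given track can be isotoped so that $\Lambda$ lies in the interior of its fibred neighbourhood, transverse to the ties. For small $\varepsilon$ the same then holds for $\sigma$, so that track carries $\sigma$.

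No component of $S-(\sigma\cup\Delta)$ is a \emph{bigon}, that is, a disk with two corners and no cusps. Indeed a bigon would give an edge crossing a side of a gap twice, and both are geodesics. Draw the diagonals so as to meet $\Delta$ as few times as possible. Then $S-(\hat\sigma\cup\Delta)$ has no bigons either.

It follows by the usual index count that a lifted train path of $\hat\sigma$ crosses each edge at most once. Give a disk with $c$ cusps and $k$ corners the index $1-c/2-k/4$, which is additive. A path crossing an edge twice would cut off a disk of index $1/2$. This disk would be tiled by lifts of disk components of $S-(\hat\sigma\cup\Delta)$, and only a bigon among these could have positive index.

So the measure of each $e\in\Delta$ is the sum of the weights at the points of $e\cap\hat\sigma$, which is linear in the weights.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
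By Lemmas \ref{diagonal} and \ref{thin}, $\rho\circ\phi_{\hat\tau}$ agrees with a linear map $L:\W(\hat\tau)\to\R^{2n-4}$ on a neighbourhood of $v_\tau$ in $\W^+(\hat\tau)$. By homogeneity the same is true near $\lambda v_\tau$. By (T1) and (T2), $L$ is an isomorphism.

By $(*)$, $\beta$ fixes every spike of each polygon which has diagonals. So $\beta(\hat\tau)$ is the track obtained by adding our diagonals to the snug track $\beta(\tau)$, each diagonal corresponding to itself. Lemma~\ref{diagonal}, applied to $\beta(\tau)<\tau$, now gives a linear map $\hat A$ of $\W(\hat\tau)$ which extends $A$ and satisfies $\phi_{\hat\tau}\hat A=\beta\phi_{\hat\tau}$ and $\delta\hat A=\delta$. Hence $\chi_{\hat A}=(t-1)^r\chi_A$.

For $w\in\W^+(\hat\tau)$ near $v_\tau$, part (i) gives
\[
DLw=\rho\,\beta\,\phi_{\hat\tau}(w)=\rho\,\phi_{\hat\tau}(\hat Aw)=L\hat Aw.
\]
These $w$ span $\W(\hat\tau)$, so $D=L\hat AL^{-1}$. By Lemma~\ref{switch}, $\chi_D=(t-1)^r\chi_T$, and comparing degrees gives $r=2n-4-m$.
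\end{proof}

\begin{example}
The unstable foliation of $\beta=\sigma_1\sigma_2\sigma_3\sigma_4^{-1}\in B_5$ has one $4$-pronged singularity, the others being $1$-pronged \cite{HK}. So $\beta^4$ satisfies $(*)$, but is not covered by \cite[Theorem 1.9]{Y}. The braid $\beta$ itself has two Dynnikov matrices $D_1$ and $D_2$, listed in \cite[Example 1.4]{Y}. They combine into the formula
\[
x\longmapsto D_1x+\max(X(x),0)\,u,\qquad X=a_1-a_2+b_1,\quad u=(1,0,0,-1,1,0)^{\mathsf T}.
\]
One checks that $D_1u=-u$, $XD_1=-X$ and $X(u)=0$. Hence $\beta^2$ acts near $\rho(\mu^u)$ by the linear map $x\mapsto D_1^2x-X(x)u$. So $\beta^4$ is linear there too, in agreement with Theorem~\ref{main}(i).
\end{example}

\subsection{General invariant train tracks}

\begin{proof}[Proof of Corollary \ref{any}]
Let $\tau'$ be an invariant track with branch set $B$ and transition matrix $M'$. Choose a representative $f$ of $\beta$ which maps $N(\tau')$ into itself, ties into ties, and let $g$ be the induced map of $\tau'$. The track $\tau'$ carries a multicurve, hence all its forward images, and hence their projective limit. So $\mu^u=\phi_{\tau'}(v')$ with $M'v'=\lambda v'$. Let $B_+$ be the set of branches on which $v'$ is positive. Since $M'\ge0$, it preserves $\R^{B_+}$.

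Take a snug track $\sigma$ carried by $\tau$ and by $\tau'$, with incidence maps $G$ and $G'$ on $\W(\sigma)$. Put $J=G'G^{-1}:\W(\tau)\to\R^B$. Near $v_\tau$ we have $Jw\ge0$ and $\phi_{\tau'}(Jw)=\phi_\tau(w)$. So $J$ is injective, $M'J=JA$, and the image $V$ of $J$ lies in $\R^{B_+}$.

We show that the powers of $M'$ are bounded on $\R^{B_+}/V$ and on $\R^B/\R^{B_+}$. The roots of the monic integer polynomial $\chi_{M'}/\chi_T$ then have modulus at most $1$. By Kronecker's theorem they are zeros or roots of unity, and Theorem~\ref{main} gives the result.

Let $b\in B_+$. Some leaf of $\Lambda$ runs over $b$, and $f^k(\Lambda)$ is isotopic to $\Lambda$. So by (T3) some leaf of $\Lambda$ follows $g^k(b)$. This leaf is carried by $\sigma$. Hence $(M')^kb$ is within bounded distance of $G'c$, where $c$ counts the branches in a train path of $\sigma$. The vector $c$ violates the switch conditions only at the two ends of that path, so it is within bounded distance of $\W(\sigma)$. Thus $(M')^kb$ is bounded modulo $V$.

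Let $b\notin B_+$, and place $\Lambda$ in $N(\tau')$ away from the branches outside $B_+$. Then $f^k(\Lambda)$ misses $f^k(b)$, and also misses the ties over the interiors of those branches. Suppose that $g^k(b)$ ran over one of them twice in the same direction. Closing up a subarc of $f^k(b)$ along a tie would give a loop disjoint from $f^k(\Lambda)$, and so trivial or peripheral. But this loop is homotopic to a closed train path, contrary to (T3). So the matrix of $(M')^k$ on $\R^B/\R^{B_+}$ has entries at most $2$.
\end{proof}

\section{A comparison with known proofs}\label{compare}

The proof in \cite{Y} first expresses the change to Dynnikov coordinates through the measures of non-tight train paths. It then builds a chart around $\mu^u$ by pinching. Its key step, Lemma~2.25, shows that the charts of all the diagonal extensions tile this chart, and that the change of coordinates is linear near $\mu^u$ on each tile. Uniqueness for odd-gons is a further matrix computation, and general tracks are treated with a double cover and a theorem of Rykken \cite{R}. None of these steps is used here. Lemmas \ref{linear} and \ref{good} replace the pinching, the tiling and the uniqueness computation, and passing to a thin track removes the non-tight paths. We have kept from \cite{Y} the idea of adding diagonals to obtain a block triangular matrix, but need only one extension. Farre \cite{F} also works with a single completion, for a power of a pseudo-Anosov map of a closed surface.

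The closest later work is on sign stability. Ishibashi and Kano \cite{IK} show that, for a pseudo-Anosov class with only generic singularities, the signs of the shear coordinates along any flip sequence stabilize under iteration. This corresponds to the generic case of Theorem~\ref{main}(i). Kano \cite{K} uses train track splittings to prove sign stability for a power of a general pseudo-Anosov class. In the non-generic case individual flips can fail to be linear at $\mu^u$. The induction in Lemma~\ref{linear} avoids them by using only good geodesics.

The tools themselves are classical. Equation \eqref{ptolemy} is one case of the tropical Ptolemy relation \cite{FG}, and expanding an arc by induction on crossings is familiar from cluster algebras \cite{S}. That $\W(\sigma)$ does not depend on the snug track $\sigma$ is part of Bonahon's theory of transverse cocycles \cite{Bo}. Factorizations such as \eqref{factor} are studied by Birman, Brinkmann and Kawamuro \cite{BBK}.

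We do not address Question~2.28 of \cite{Y}, which concerns the spectra of the Dynnikov matrices when $(*)$ fails.

\begin{thebibliography}{99}

\bibitem{BH} M. Bestvina and M. Handel, Train-tracks for surface homeomorphisms, \emph{Topology} 34 (1995), 109--140.

\bibitem{BBK} J. Birman, P. Brinkmann and K. Kawamuro, Polynomial invariants of pseudo-Anosov maps, \emph{J. Topol. Anal.} 4 (2012), 13--47.

\bibitem{Bo} F. Bonahon, Transverse H\"older distributions for geodesic laminations, \emph{Topology} 36 (1997), 103--122.

\bibitem{CB} A. Casson and S. Bleiler, \emph{Automorphisms of surfaces after Nielsen and Thurston}, Cambridge University Press, 1988.

\bibitem{D} I. A. Dynnikov, On a Yang--Baxter map and the Dehornoy ordering, \emph{Russian Math. Surveys} 57 (2002), 592--594.

\bibitem{F} J. Farre, Hamiltonian flows for pseudo-Anosov mapping classes, arXiv:2106.13510.

\bibitem{FG} V. V. Fock and A. B. Goncharov, Dual Teichm\"uller and lamination spaces, arXiv:math/0510312.

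\bibitem{HY} T. Hall and S. \"O. Yurtta\c{s}, On the topological entropy of families of braids, \emph{Topology Appl.} 156 (2009), 1554--1564.

\bibitem{HK} E. Hironaka and E. Kin, A family of pseudo-Anosov braids with small dilatation, \emph{Algebr. Geom. Topol.} 6 (2006), 699--738.

\bibitem{IK} T. Ishibashi and S. Kano, A characterization of pseudo-Anosov mapping classes via tropical cluster transformations, arXiv:2010.05214.

\bibitem{K} S. Kano, Train track combinatorics and cluster algebras, arXiv:2303.03190.

\bibitem{Mo} L. Mosher, \emph{Train track expansions of measured foliations}, preprint, 2003.

\bibitem{PH} R. C. Penner with J. L. Harer, \emph{Combinatorics of train tracks}, Annals of Mathematics Studies 125, Princeton University Press, 1992.

\bibitem{R} E. Rykken, Expanding factors for pseudo-Anosov homeomorphisms, \emph{Michigan Math. J.} 46 (1999), 281--296.

\bibitem{S} R. Schiffler, A cluster expansion formula ($A_n$ case), \emph{Electron. J. Combin.} 15 (2008), R64.

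\bibitem{Th} W. P. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

\bibitem{Y} S. \"O. Yurtta\c{s}, Dynnikov and train track transition matrices of pseudo-Anosov braids, \emph{Discrete Contin. Dyn. Syst.} 36 (2016), no.~1. Statement numbers refer to arXiv:1402.4378.

\end{thebibliography}

\end{document}
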